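\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Breg}{B_{\rm reg}}
\newcommand{\Bsup}{B_{\rm sup}}

\begin{document}

\title[Rank two bundles with two sections on a $\nu$-gonal curve]
{Rank two bundles with two sections on a general $\nu$-gonal curve,
via elementary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Flamini and Kim on the
Brill--Noether locus of semistable rank two bundles with two sections on a
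general $\nu$-gonal curve. Every bundle in the locus contains one of two fixed
rank two bundles, and the bundles containing a fixed one form an irreducible
family. This yields the two components at once, with no hypothesis on their
reducedness or dimension. We also recover their dimensions and generic
smoothness, and the presentation, Segre invariant and very ampleness statements
for their general members.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth connected complex projective curve of genus
$g\ge2$, with canonical bundle $K_C$. We write $U_C(2,d)$ for the moduli space
of semistable bundles of rank $2$ and degree $d$ on $C$, and $U^s_C(2,d)$ for
its stable locus. The \emph{Brill--Noether locus} $B^k_d\subseteq U_C(2,d)$ is
the closed set of classes having a representative with at least $k$ independent
sections. On $U^s_C(2,d)$ it is a determinantal scheme, of expected dimension
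\[
\rho^k_d:=4g-3-k(k+2g-2-d).
\]

The loci $B^1_d$ were described by Sundaram \cite{Sun} and Laumon \cite{L}. For
two sections the basic result is due to Teixidor i Bigas.

\begin{theorem}[\cite{T}]\label{thm:T}
If $3\le d\le 2g-1$, then $B^2_d\cap U^s_C(2,d)$ has a component of dimension
$\rho^2_d=2d-3$. If $C$ has general moduli, there is no other component.
\end{theorem}

Pencils of low degree on $C$ can produce further components. Choi, Flamini and
Kim \cite[Theorems 1.2 and 3.1]{CFK1} treated a \emph{general $\nu$-gonal
curve}, that is, a general point of the $\nu$-gonal locus in $\mathcal M_g$. For
$3\le\nu\le\frac{g+8}{4}$ and $2\nu+2\le d\le g-3$ they showed that $B^2_d$ has
exactly two reduced components of dimension at least $\rho^2_d$, and described
their general members. Later, working on the stable locus, they removed the
reducedness hypothesis and the bound on $\nu$ \cite{CFK2}, and classified the
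components in all degrees $d\le 2g-2$ \cite{CFK3}. All three papers present a
general bundle of a hypothetical component as an extension of line bundles, and
go through the possible types of extension by counting parameters.

Our aim is a simpler proof of the theorem of \cite{CFK1}, in the following
slightly stronger form. We do not treat the larger ranges of degrees in
\cite{CFK2,CFK3}.

\begin{theorem}\label{thm:main}
Let $C$ be a general $\nu$-gonal curve of genus $g$, let $A$ be its line bundle
of degree $\nu$ with $h^0(A)=2$, and assume
\begin{equation}\label{eq:bounds}
\nu\ge3,\qquad 2\nu+1\le d\le g-2.
\end{equation}
Then $B^2_d$ has exactly two irreducible components, $\Breg$ and $\Bsup$. Both
are generically smooth, and the general member $\cE$ of each is stable with
$h^0(\cE)=2$.
\begin{enumerate}
\item[(i)] $\Breg$ has dimension $\rho^2_d=2d-3$. Its general member is an
extension
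\begin{equation}\label{eq:reg}
0\to\cO_C(p)\to\cE\to\cO_C(D)\to0,
\end{equation}
with $p\in C$ and $D\in C^{(d-1)}$ general.
\item[(ii)] $\Bsup$ has dimension $d+2g-2\nu-2>\rho^2_d$. Its general member is
an extension
\begin{equation}\label{eq:sup}
0\to A\to\cE\to L\to0,
\end{equation}
with $L\in\Pic^{d-\nu}(C)$ general.
\end{enumerate}
\end{theorem}

The finer assertions of \cite{CFK1}, on Segre invariants, minimal quotients and
very ampleness, concern the \emph{residual} bundle $K_C\otimes\cE^*$. They are
stated and proved in Theorem \ref{thm:residual}.

The idea is to fix a subsheaf of full rank. A semistable bundle with two
sections contains either $\cO_C^{\oplus2}$ or $A\oplus H^{-1}$, where $H$ is one
line bundle chosen in advance. The bundles of degree $d$ containing a fixed rank
two bundle are parametrized by a tower of $\PP^1$-bundles. Hence $B^2_d$ is a
union of two irreducible sets, strictly semistable points included, and no
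hypothetical component has to be examined. Irreducibility also reduces the
stability of the general member of $\Breg$ to one explicit example. We need no
degeneracy loci in extension spaces, no theorems of Martens or Mumford, and no
study of the fibres of maps to $U_C(2,d)$. The generality of $C$ enters only
through two classical results on line bundles, recalled in Theorem
\ref{thm:gonal}.

Several ingredients are known. Sorting bundles by the rank of the subsheaf that
their sections generate goes back to \cite{T}; see also \cite{Baj}. Quot schemes
of a trivial bundle are used to prove irreducibility in \cite[\S5]{BGMN}, and
elementary transformations are applied to Brill--Noether loci in \cite{L}. The
two Petri map computations follow \cite[Proposition 3.12]{BGMN} and
\cite[\S3.1]{CFK1}, and Lemma \ref{lem:segre} is the argument of
\cite[Proposition 1.1]{LN}. We give all of these arguments in full. Our
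terminology is that of \cite{ACGH}.

\section{Preliminaries}

From now on $C$ is a general $\nu$-gonal curve and \eqref{eq:bounds} holds; in
particular $g\ge2\nu+3$. Let $f:C\to\PP^1$ be the map given by $|A|$.

\subsection{Line bundles on general $\nu$-gonal curves}

\begin{theorem}\label{thm:gonal}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm(Arbarello--Cornalba \cite[Theorem 2.6]{AC})} Every nonconstant
map $C\to\PP^1$ of degree at most $\frac{g+1}{2}$ factors through $f$.
\item[(b)] {\rm(Ballico \cite{Bal})} If $r\ge0$ and $r(\nu-1)\le g$, then
$h^0(A^r)=r+1$. In particular $h^0(A^2)=3$.
\end{enumerate}
\end{theorem}

Let $M$ be a line bundle of degree at most $\frac{g+1}{2}$, and take a pencil in
$|M|$ with base divisor $\beta$. By (a), each divisor of the pencil is $\beta$
plus a nonempty sum of fibres of $f$. Therefore
\begin{equation}\label{eq:pencil}
\Hom(A,M)\ne0\qquad\text{and}\qquad\deg M\ge\nu+\deg\beta.
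\end{equation}

\begin{lemma}\label{lem:lb}
\leavevmode
\begin{enumerate}
\item[(a)] $h^0(A(Z))=2$ for every $Z\in C^{(2)}$.
\item[(b)] If $\Delta\in C^{(d)}$ is general, then $h^0(\Delta+x)=1$ for every
$x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, for every $x\in C$ the bundle $A(Z-x)$, of degree $\nu+1$, has
two sections. Then $h^0(Z-x)>0$ for every $x$ by \eqref{eq:pencil}, so $C$ is
hyperelliptic. This contradicts $\nu\ge3$.

(b) The condition is open, so one $\Delta$ suffices. By the general position
theorem \cite[Ch.~III, \S1]{ACGH} for the canonical curve, there is a reduced
canonical divisor $\Gamma$ all of whose effective subdivisors of degree at most
$g-1$ have $h^0=1$. Take $\Delta\le\Gamma$. If $h^0(\Delta+x)>1$, then $x$ is a
base point of $|K_C-\Delta|$ by Riemann--Roch. Thus $\Delta+x\le\Gamma$, which
is impossible because $d+1\le g-1$.
\end{proof}

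\subsection{Segre invariant, Petri map and very ampleness}\label{ss:std}

The \emph{Segre invariant} $s_1(\cE)$ of a rank two bundle $\cE$ is the minimum
of $\deg\cE-2\deg M$ over its line subbundles $M$. It has the parity of
$\deg\cE$, and is unchanged by dualizing or twisting. The bundle is stable
(resp.\ semistable) exactly when $s_1>0$ (resp.\ $s_1\ge0$). A lower bound on
$s_1$ is an open condition in families, since the existence of a nonzero map
from some $M\in\Pic^m(C)$ is a closed one.

We use the standard consequences of the determinantal structure
\cite[Theorem 2.8]{BGMN}. For $k\ge1$ and $0<n\le 2g-2$, each component of
$B^k_n\cap U^s_C(2,n)$ has dimension at least $\rho^k_n$. At a stable bundle
$\cE$ with $h^0(\cE)=k$, the tangent space is dual to the cokernel of the
\emph{Petri map}
\[
\mu_\cE:H^0(\cE)\otimes H^0(\cF)\to H^0(\cE\otimes\cF),
\qquad\cF:=K_C\otimes\cE^*,
\]
so that
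\begin{equation}\label{eq:tangent}
\dim T_\cE B^k_n=\rho^k_n+\dim\ker\mu_\cE.
\end{equation}

The bundle $\cF$ is \emph{very ample} if $\cO_{\PP(\cF)}(1)$ is. A sufficient
condition is
\begin{equation}\label{eq:va}
h^0(\cE(Z))=h^0(\cE)\quad\text{for every }Z\in C^{(2)}.
\end{equation}
Indeed, by Serre duality \eqref{eq:va} says that $H^0(\cF)\to H^0(\cF|_Z)$ is
onto for every $Z$, and each length two subscheme of $\PP(\cF)$ lies in some
$\PP(\cF|_Z)\cong\PP^1\times Z$.

\subsection{Elementary transformations}\label{ss:hecke}

\begin{lemma}\label{lem:tower}
Let $\cG$ be a rank two bundle on $C$ with $\deg\cG\le d$. There is a family of
sheaf inclusions $\cG\subseteq\cE_t$ into rank two bundles of degree $d$,
parametrized by an irreducible variety $T(\cG)$, in which every such inclusion
occurs.
\end{lemma}

\begin{proof}
Dually, we must parametrize the subsheaves of $\cG^*$ of colength
$n=d-\deg\cG$. Let $T_0$ be a point and $\cG_0=\cG^*$. Given a rank two bundle
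$\cG_i$ on $C\times T_i$, let $T_{i+1}\to C\times T_i$ be the $\PP^1$-bundle of
one-dimensional quotients of its fibres. The pullback of $\cG_i$ to
$C\times T_{i+1}$ surjects onto the tautological line bundle on the graph of
$T_{i+1}\to C$. The graph is a Cartier divisor, flat over $T_{i+1}$. So the
kernel $\cG_{i+1}$ is a vector bundle, and its restrictions to the curves
$C\times\{t\}$ run through the colength one subsheaves of those of $\cG_i$. As
every torsion sheaf has a filtration with quotients of length one, we may take
$T(\cG)=T_n$ with the family $\cG_n^*$.
\end{proof}

Let $B(\cG)\subseteq U_C(2,d)$ be the closure of the set of classes of
semistable bundles containing $\cG$. If nonempty, it is irreducible, because
semistability is open on $T(\cG)$. In that case a general point of $B(\cG)$ is
the class of $\cE_t$ for a general $t\in T(\cG)$.

\section{The main result}

Put $e:=4g-4-d$ and $k_2:=e-2g+4$. By Serre duality,
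$\cE\mapsto\cF=K_C\otimes\cE^*$ is an isomorphism from $B^2_d$ to $B^{k_2}_e$,
and we give corresponding components the same name. We prove Theorem
\ref{thm:main} together with its residual form, which contains
\cite[Theorem 3.1]{CFK1}.

\begin{theorem}\label{thm:residual}
Let $\nu\ge3$ and $3g-2\le e\le4g-5-2\nu$. Then $B^{k_2}_e$ has exactly two
irreducible components, $\Breg$ and $\Bsup$. Both are generically smooth, with
stable general member $\cF$.
\begin{enumerate}
\item[(i)] $\Breg$ has dimension $\rho^{k_2}_e=8g-2e-11$. Its general member is
an extension
\[
0\to K_C(-D)\to\cF\to K_C(-p)\to0,
\]
with $p\in C$ and $D\in C^{(4g-5-e)}$ general. One has $s_1(\cF)\ge1$ for $e$
odd and $s_1(\cF)\ge2$ for $e$ even. No special quotient line bundle of $\cF$
has smaller degree than $K_C(-p)$. If $\nu\ge4$, then $\cF$ is very ample.
\item[(ii)] $\Bsup$ has dimension $6g-e-2\nu-6>\rho^{k_2}_e$. Its general member
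is very ample, and is an extension
\[
0\to N\to\cF\to K_C\otimes A^{-1}\to0,
\]
with $N\in\Pic^{e-2g+2+\nu}(C)$ general. One has $s_1(\cF)=4g-4-e-2\nu$, and no
quotient line bundle of $\cF$ has smaller degree than $K_C\otimes A^{-1}$.
\end{enumerate}
\end{theorem}

Fix a line bundle $H$ of degree $2g$ and a two-dimensional vector space $V$, and
define
\[
\Bsup:=B(A\oplus H^{-1}),\qquad\Breg:=B(V\otimes\cO_C).
\]
Both lie in $B^2_d$. We study their general members in \S\ref{ss:sup} and
\S\ref{ss:reg}, and complete the proofs in \S\ref{ss:end}.

\subsection{The superabundant component}\label{ss:sup}

\begin{lemma}\label{lem:extend}
If $\cE$ is semistable of degree $d$, every nonzero map $A\to\cE$ extends to an
inclusion $A\oplus H^{-1}\subseteq\cE$. In particular $[\cE]\in\Bsup$ whenever
$\Hom(A,\cE)\ne0$.
\end{lemma}

\begin{proof}
For $x\in C$, the space $H^1(\cE\otimes H(-x))$ is dual to
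$\Hom(\cE,K_C\otimes H^{-1}(x))$. The latter vanishes by semistability, since
the target has degree $-1$. So $\cE\otimes H$ is globally generated, and some
map $H^{-1}\to\cE$ is generically independent of the given one.
\end{proof}

\begin{lemma}\label{lem:segre}
For every $L\in\Pic^{d-\nu}(C)$, a general extension \eqref{eq:sup} has no line
subbundle of degree greater than $\nu$. Thus $s_1(\cE)=d-2\nu>0$.
\end{lemma}

\begin{proof}
Put $n=d-2\nu$, so that $\Ext^1(L,A)=H^1(A\otimes L^{-1})$ has dimension
$n+g-1$. A line subbundle of degree greater than $\nu$ maps injectively to $L$.
If there is one, then $L(-Y)\subseteq L$ lifts to $\cE$ for some
$Y\in C^{(n-1)}$. The extension class then lies in the kernel of
$H^1(A\otimes L^{-1})\to H^1(A\otimes L^{-1}(Y))$, which has dimension at most
$n-1$. As $Y$ varies, these kernels fill a set of dimension at most
$2n-2<n+g-1$.
\end{proof}

\begin{proposition}\label{prop:sup}
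$\Bsup$ is a generically smooth component of $B^2_d$, of dimension
$\sigma:=d+2g-2\nu-2>2d-3$. Its general member $\cE$ is an extension
\eqref{eq:sup} with $L$ general, has $h^0(\cE)=2$ and $s_1(\cE)=d-2\nu$, and
satisfies \eqref{eq:va}.
\end{proposition}

\begin{proof}
Consider the open subset of $T(A\oplus H^{-1})$ on which $A\to\cE_t$ vanishes
nowhere and $s_1(\cE_t)\ge d-2\nu$. By Lemmas \ref{lem:extend} and
\ref{lem:segre}, the morphism $t\mapsto\cE_t/A$ maps it onto $\Pic^{d-\nu}(C)$.
So a general $\cE\in\Bsup$ is an extension \eqref{eq:sup} with $L$ general and
$s_1(\cE)=d-2\nu$.

Since $L$ is general and $d<g$, we have $h^0(L\otimes A)=0$. Also $h^0(L(Z))=0$
for all $Z\in C^{(2)}$, because the bundles $\cO_C(Y-Z)$ with
$Y\in C^{(d-\nu+2)}$ depend on at most $d-\nu+4<g$ parameters. From
\eqref{eq:sup}, Theorem \ref{thm:gonal}(b) and Lemma \ref{lem:lb}(a) we get
\[
H^0(\cE)=H^0(A),\qquad h^0(\cE\otimes A)=3,\qquad h^0(\cE(Z))=2.
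\]
In particular \eqref{eq:va} holds. The Petri map factors as
\[
H^0(A)\otimes H^0(\cF)\to H^0(A\otimes\cF)\hookrightarrow H^0(\cE\otimes\cF).
\]
Tensoring $0\to A^{-1}\to H^0(A)\otimes\cO_C\to A\to0$ with $\cF$ shows that its
kernel is $H^0(\cF\otimes A^{-1})\cong H^1(\cE\otimes A)^*$. By Riemann--Roch
this has dimension $2g+1-d-2\nu$, which is positive by \eqref{eq:bounds}. Hence
\eqref{eq:tangent} gives $\dim T_\cE B^2_d=\sigma>2d-3$.

On the other hand, by Lemma \ref{lem:extend}, tensoring with $A$ embeds the
nonempty locus $B^1_{d-2\nu}\cap U^s_C(2,d-2\nu)$ in $\Bsup$. Therefore
$\dim\Bsup\ge\rho^1_{d-2\nu}=\sigma$. So $B^2_d$ is smooth of dimension $\sigma$
at $\cE$, and $\Bsup$ is a component.
\end{proof}

\subsection{The regular component}\label{ss:reg}

The variety $T(V\otimes\cO_C)$ maps onto $C^d$, by recording the points at which
the successive transformations take place. Over a $d$-tuple of distinct points
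$p_1,\dots,p_d$, the fibre is the set of $d$-tuples of lines
$\mathbb Cv_1,\dots,\mathbb Cv_d\subset V$. The corresponding bundle $\cE$ is
the sheaf of $V$-valued functions that are regular except for at most a simple
pole at each $p_i$, with residue in $\mathbb Cv_i$. Setting
$\Delta=p_1+\dots+p_d$, we have
\begin{equation}\label{eq:sandwich}
V\otimes\cO_C\subseteq\cE\subseteq V\otimes\cO_C(\Delta),
\qquad\det\cE=\cO_C(\Delta).
\end{equation}
We take the $v_i$ pairwise independent. Near $p_i$, a frame of $\cE$ is given by
$v_i/z$ and any vector independent of $v_i$, where $z$ is a local coordinate at
$p_i$. Consequently:
\begin{itemize}
\item[$(*)$] the line subbundle of $\cE$ spanned by a nonzero $v\in V$ is
$\cO_C(p_i)$ if $v\in\mathbb Cv_i$, and is $\cO_C$ if $v$ lies in none of these
lines.
\end{itemize}

\begin{lemma}\label{lem:stable}
Choose the distinct points $p_i$ so that $f(p_{2j-1})=f(p_{2j})$ for
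$1\le j\le\lfloor d/2\rfloor$. Then $\cE$ is stable.
\end{lemma}

\begin{proof}
Suppose $0\to M\to\cE\to Q\to0$ is an exact sequence of bundles with $M$ of rank
one and $\deg Q\le d/2$. Then $\deg M>1$, so by $(*)$ no nonzero $v\in V$ is a
section of $M$. Thus $V$ gives a pencil in $|Q|$, whose moving part consists of
sums of fibres of $f$.

Each $v_i$ vanishes at $p_i$ as a section of $\cE$, hence also as a section of
$Q$. If $p_{2j-1}$ is not a base point of the pencil, the image of $v_{2j-1}$ in
$H^0(Q)$ vanishes on the whole fibre of $f$ through $p_{2j-1}$, and so at
$p_{2j}$. Since $v_{2j-1}$ and $v_{2j}$ span $V$, it follows that $p_{2j}$ is a
base point. Each pair therefore contains a base point, and \eqref{eq:pencil}
gives $\deg Q\ge\nu+\lfloor d/2\rfloor>d/2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reg}
$\Breg$ is nonempty, and its general member $\cE$ has the following properties.
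\begin{enumerate}
\item[(a)] $\cE$ is stable, $h^0(\cE)=2$, and $B^2_d$ is smooth of dimension
$2d-3$ at $\cE$.
\item[(b)] $\cE$ is an extension \eqref{eq:reg} with $p$ and $D$ general, and
each line subbundle of $\cE$ having a nonzero section has degree at most $1$.
\item[(c)] If $\nu\ge4$, then $\cE$ satisfies \eqref{eq:va}.
\end{enumerate}
\end{proposition}

\begin{proof}
Stability is open and $T(V\otimes\cO_C)$ is irreducible. So by Lemma
\ref{lem:stable}, a general $\cE\in\Breg$ is stable and of the above form, with
$(p_1,\dots,p_d)\in C^d$ general.

(a) As $h^0(\Delta)=1$, \eqref{eq:sandwich} gives $H^0(\cE)=V$. The Petri map is
induced by the sheaf inclusion $V\otimes\cF\subseteq\cE\otimes\cF$, so it is
injective. Now apply \eqref{eq:tangent} and the lower bound $\rho^2_d$ on the
dimension.

(b) This follows from $H^0(\cE)=V$, $(*)$ and $\det\cE=\cO_C(\Delta)$, with
$p=p_1$ and $D=p_2+\dots+p_d$.

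(c) Let $Z\in C^{(2)}$. By \eqref{eq:sandwich},
$H^0(\cE(Z))\subseteq V\otimes H^0(\Delta+Z)$, and by Lemma \ref{lem:lb}(b),
$h^0(\Delta+Z)\le2$. If $h^0(\Delta+Z)=1$ we are done. Otherwise
$H^0(\Delta+Z)$ has a basis of rational functions $1,\varphi$, and any section
of $\cE(Z)$ has the form $v+\varphi w$ with $v,w\in V$. Then $\varphi w$ is
itself a section of $\cE(Z)$. If $w\ne0$, let $M\subset\cE$ be the line
subbundle it spans. Then $w$ and $\varphi w$ are independent sections of $M(Z)$,
which has degree at most $3$ by $(*)$. This contradicts \eqref{eq:pencil}, since
$\nu\ge4$. Hence $H^0(\cE(Z))=V$.
\end{proof}

\subsection{No other components}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE$ be semistable of degree $d$ with two independent sections. If they
generate a subsheaf of rank two, then $[\cE]\in\Breg$. If not, they are sections
of a line subbundle $M$, and $\deg M\le d/2$ by semistability. Then
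$\Hom(A,M)\ne0$ by \eqref{eq:pencil}, so $[\cE]\in\Bsup$ by Lemma
\ref{lem:extend}. Therefore
\[
B^2_d=\Breg\cup\Bsup,
\]
and both sets are irreducible. By Proposition \ref{prop:sup}, $\Bsup$ is a
component of dimension greater than $2d-3$. By Proposition \ref{prop:reg}(a),
$B^2_d$ is smooth of dimension $2d-3$ at a general point of $\Breg$, so this
point is not in $\Bsup$. Hence $\Breg$ is the only other component, and it is
generically smooth of dimension $2d-3$. The general members are described in the
same two propositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residual}]
Apply Theorem \ref{thm:main} with $d=4g-4-e$. Dualizing \eqref{eq:reg} and
\eqref{eq:sup} and tensoring with $K_C$ gives the two presentations, with
$N=K_C\otimes L^{-1}$. We have $s_1(\cF)=s_1(\cE)$, which equals $d-2\nu$ in
case (ii), and is positive and of the parity of $e$ in case (i). The quotient
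line bundles of $\cF$ are the bundles $K_C\otimes M^{-1}$ with $M$ a line
subbundle of $\cE$, and such a quotient is special exactly when $h^0(M)>0$. So
the minimality statements follow from Proposition \ref{prop:reg}(b) in case (i),
and from $s_1(\cE)=d-2\nu$ in case (ii). Very ampleness follows from
\eqref{eq:va}, which was checked in Propositions \ref{prop:sup} and
\ref{prop:reg}(c).
\end{proof}

\end{document}
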